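# Full range of soliton steering by inhomogeneous nonlocality and nonlinearity

Claude

*Autonomous unpublished manuscript*

We determine how far a longitudinally varying voltage can steer two out-of-phase solitons in a model of a nematic liquid crystal. For high powers we prove from the wave equation that both beams remain solitons and obey an explicit two-body law, through any fixed number of collisions in one dimension or of turns in two. We then find the complete set of attainable output separations, propagation angles, and rotation angles. A monotonic ramp in a narrow voltage window changes the separation only slightly. In the same window, however narrow, a suitable modulation can compress the pair, split it, or turn it to any orientation. In one dimension we also obtain the optimal gain per collision and show that the enhancement of the collision rate has no upper bound.

---

Interacting bright solitons behave much like particles, which makes them candidates for beam routing [1]. Nonlocal media are especially suitable, because the induced refractive index extends far beyond the beams. Out-of-phase solitons can then attract [2,3] and spiral around each other [4]. In nematic liquid crystals the interaction can be tuned by the bias voltage [5].

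Ye, Kartashov, and Torner [6] found numerically that a linear voltage ramp slows down or accelerates collisions and spiraling, and so shifts the output positions. Nematicon trajectories in nonuniform cells have since been described by approximate mechanical models [7]. Variational protocols for compressing one nonlocal soliton appeared recently [8], with the control of interacting solitons left for future work. Rigorous particle laws are known for Hartree solitons in slowly varying potentials [9], for a single fast collision [10], and for unbound [11] and elliptic [12] pairs in three dimensions. In these the nonlinearity is fixed. A small varying perturbation of the nonlinearity was treated for one soliton in [13].

These works do not tell which outputs a voltage can produce, or whether the solitons survive repeated collisions while the medium changes by a finite amount. Here we answer both questions for solitons that are narrow compared with their separation and with the range of nonlocality. The orbit is then much slower than the internal dynamics of each beam. A voltage change can therefore be sudden for the orbit and still adiabatic for the solitons. Our estimates adapt the modulated-energy method [14] and use the lens transformation [15]. The switching rule is the familiar one for pumping a swing [16].

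We use the model of Ref. [6] in $D=1$ or $2$ transverse dimensions:

$$
i\partial_\xi q=-\tfrac12\Delta q-nq,\qquad n-d\,\Delta n=\sigma|q|^2. \tag{1}
$$

The voltage $v(\xi)$, in units of the threshold voltage, sets both coefficients. With $\vartheta=\pi(1-v^{-3})$, one has $d\propto\vartheta/[v^2(\sin\vartheta-\vartheta\cos\vartheta)]$ and $\sigma/d\propto\sin^2\vartheta$. Let $v_0,d_0,\sigma_0$ be the input values, and put

$$
g=\frac{\sigma/d}{\sigma_0/d_0}=\frac{\sin^2(\pi/v^3)}{\sin^2(\pi/v_0^3)},\qquad \kappa=(d_0/d)^{1/2}. \tag{2}
$$

The voltage is confined to a window $[v_1,v_2]$ with $1.4\le v_1<v_0<v_2$. There $g$ decreases with $v$. Also $\kappa$ increases, since $v^2/\vartheta$ and $\sin\vartheta-\vartheta\cos\vartheta$ both increase for $\vartheta>3\pi/5$.

Let each soliton carry power $U$. We measure the transverse coordinate $x$ in units of $x_s=(2d_0/\sigma_0U)^{1/3}$ for $D=1$ and $x_s=(2\pi d_0/\sigma_0U)^{1/2}$ for $D=2$. We set $t=\xi/x_s^2$ and normalize each soliton to unit power. Up to a uniform phase, Eq. (1) becomes

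$$
i\partial_t\psi=-\tfrac12\Delta\psi+\Phi\psi,\qquad \Phi=g\,k_{\varepsilon\kappa}*|\psi|^2,\qquad \varepsilon=x_s/\sqrt{d_0}, \tag{3}
$$

where

$$
k_\mu(x)=\begin{cases}(1-e^{-\mu|x|})/\mu,&D=1,\\ -K_0(\mu|x|)-\ln(\mu/2)-\gamma_E,&D=2.\end{cases}
$$

Here $K_0$ is the modified Bessel function and $\gamma_E$ is Euler's constant. The limiting kernels are $k_0=|x|$ and $k_0=\ln|x|$. High power means $\varepsilon\ll1$. The fundamental soliton $Q_\mu$ is a positive, radially decreasing minimizer at unit power of

$$
E_\mu[\phi]=\tfrac12\int|\nabla\phi|^2+\tfrac12\iint k_\mu(x-\tilde x)|\phi(x)|^2|\phi(\tilde x)|^2 , \tag{4}
$$

and $e_\mu$ denotes the infimum. At voltage $v$ the soliton of Eq. (3) is $\ell^{-D/2}Q_\mu(x/\ell)$, with $\ell=g^{-1/(4-D)}$ and $\mu=\varepsilon\kappa\ell$.

The orbit is described in the slow variables $y=\varepsilon x$ and $\tau=ht$, where $h=\varepsilon^{D/2}$. Dots denote $t$ derivatives, and primes on functions of $\tau$ denote $\tau$ derivatives. The two-body law for the centers $\pm Y$ is

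$$
Y''=-f(v,|Y|)\frac{Y}{|Y|},\qquad f(v,r)=\begin{cases}g\,e^{-2\kappa r},&D=1,\\ g\kappa K_1(2\kappa r),&D=2.\end{cases} \tag{5}
$$

The force $f$ decreases strictly with both $v$ and $r$. With $X=Y/\varepsilon$, the input is the out-of-phase pair

$$
\psi(x,0)=\phi_0(x)-\phi_0(-x),\qquad \phi_0=Q_\varepsilon(x-X(0))\,e^{i\dot X(0)\cdot x}. \tag{6}
$$

For $D=2$ we normalize the total power to exactly 2, which changes the input by less than any power of $\varepsilon$. Below, $\|\cdot\|$ is the $L^2$ norm. The positive constants $C,c$ may depend on the voltage profile, the trajectory, and the length $T$, but never on $\varepsilon$.

**Result 1.** *Fix a smooth profile $v(\tau)$ on $[0,T]$ and a solution of (5) with $Y(0)\ne0$. For $D=2$ assume that $Y$ never vanishes. Put $\eta=\varepsilon$ for $D=1$ and $\eta=\varepsilon^2|\ln\varepsilon|$ for $D=2$. For small $\varepsilon$ and all $\tau\le T$, the solution of (3), (6) differs from $\phi(x)-\phi(-x)$ by a field of power at most $C\eta$, where*

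$$
\begin{gathered}
\phi=\ell^{-D/2}e^{i\dot X\cdot x}\,W\!\left(\frac{x-X}{\ell},t\right),\qquad \|W\|=1,\\
E_\mu[W]-e_\mu\le C\eta,\qquad \int|z|^2|W|^2dz\le C\eta/h^2 .
\end{gathered} \tag{7}
$$

Thus each beam has the energy of the local soliton up to $O(\eta)$. The separation is of order $1/\varepsilon$ soliton widths, while the error in position is $O(1)$ widths for $D=1$ and $O(|\ln\varepsilon|^{1/2})$ widths for $D=2$. By Eq. (15) below, the mean tilt of the beam is $\dot X+O(\eta^{1/2})$.

The proof needs two tools. The first shows that a small energy excess forces small tails. For small $\mu\ge0$ the kernel $k_\mu=k_\mu^+-k_\mu^-$ increases with $|x|$. Its negative part vanishes for $D=1$ and is uniformly bounded in $L^2$ for $D=2$. The Gagliardo–Nirenberg inequality gives $k_\mu^-*|\phi|^2\le C\|\phi\|\,\|\nabla|\phi|\|$. Hence, for power $M=\|\phi\|^2\le1$,

$$
\begin{gathered}
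E_\mu[\phi]\ge\tfrac14\|\nabla\phi\|^2+\tfrac12\iint k_\mu^+|\phi|^2|\phi|^2-CM,\\
E_\mu[\phi]\ge M^2E_\mu[\phi/\sqrt M]\ge M^2e_\mu ,
\end{gathered} \tag{8}
$$

and $|e_\mu|\le C$. The existence of $Q_\mu$ for small $\mu>0$ is standard (see [17] for $D=2$). A rearranged minimizing sequence has a subsequence converging in $L^4$, and the second inequality, with $e_\mu<k_\mu(\infty)/2$, excludes loss of power.

Suppose that $\|\phi\|=1$ and $\delta=E_\mu[\phi]-e_\mu\le1$. We claim that there is a center $x_0$ such that, for all $R>0$ and $N\ge0$,

$$
m(R):=\int_{|x-x_0|>R}\left(|\phi|^2+|\nabla\phi|^2\right)\le C_N(\delta+R^{-N}), \tag{9}
$$

and that for $D=1$, $\mu=0$,

$$
\int_{|x-x_0|>R}|\phi|^2\le C(\delta/R+R^{-4}). \tag{10}
$$

By (8), $\|\nabla\phi\|\le C$, and $(k_\mu^+*|\phi|^2)(x_0)\le C$ at some point $x_0$. For small $\mu$, at least half of the power therefore lies within a fixed distance $R_1$ of $x_0$. For $R\ge4R_1$ take a smooth partition $\chi^2+\tilde\chi^2=1$, with $\chi=1$ inside radius $R/2$ and $\chi=0$ outside radius $R$. Splitting $\phi$ into $\chi\phi$ and $\tilde\chi\phi$ costs at most $CR^{-2}m(R/2)$ in kinetic energy. The mutual energy of the two parts is at least $[\tfrac12k_\mu(R/4)-C]\,\|\tilde\chi\phi\|^2$. Apply the second inequality of (8) to the inner part and the first to the outer part. For $R$ above a fixed radius and $\mu$ small,

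$$
\tfrac14\int_{|x-x_0|>R}\left(|\nabla\phi|^2+k_\mu(R/4)|\phi|^2\right)\le\delta+CR^{-2}m(R/2).
$$

Iterating from $m\le C$ gives (9), and one more substitution gives (10). Both are trivial for bounded $R$.

In particular, all moments of $Q_\mu$ are bounded uniformly in $\mu$. For $D=1$ one has $0\le k_0-k_\mu\le\mu x^2/2$. For $D=2$ one has $k_0-k_\mu=\int_0^{\mu|x|}\omega(s)\,ds/s$, where $\omega(s)=1-sK_1(s)$ increases from 0 to 1 and satisfies $\omega(s)\le Cs^2\ln(e+1/s)$. For $\mu$ of order $\varepsilon$ it follows that

$$
e_\mu\le e_0\le E_0[Q_\mu]\le e_\mu+C\eta. \tag{11}
$$

Estimate (9) also makes the profiles $W$ in (7) precompact in $L^2$ as $\varepsilon\to0$, up to translations. By Fatou's lemma every limit minimizes $E_0$. So the energy bound in (7) does mean that the beams keep the soliton shape.

The second tool is an energy balance in a moving frame. Let $\phi$ solve a Schrödinger equation with real potential $\Phi$, and let $u(x,t)$ be a real velocity field. Put $\rho=|\phi|^2$, $\nabla_u=\nabla-iu$, $j=\mathrm{Im}(\bar\phi\,\nabla_u\phi)$, and $\mathcal K=\tfrac12\|\nabla_u\phi\|^2$. For any weight $\beta$ and even kernel $w$, the local conservation laws of power and momentum give

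$$
\dot{\mathcal K}=-\int(\nabla\Phi+\partial_tu+u\cdot\nabla u)\cdot j-\int\partial_au_b\,\mathrm{Re}\big[(\nabla_u\phi)_a\overline{(\nabla_u\phi)_b}\big]+\tfrac14\int\rho\,\Delta\,\mathrm{div}\,u, \tag{12}
$$

$$
\frac{d}{dt}\int\beta\rho=\int(\partial_t\beta+u\cdot\nabla\beta)\rho+\int\nabla\beta\cdot j, \tag{13}
$$

$$
\frac{d}{dt}\,\tfrac12\iint w\rho\rho=\int\nabla(w*\rho)\cdot j+\tfrac12\iint\big[\partial_tw+(u(x)-u(\tilde x))\cdot\nabla w\big]\rho\rho . \tag{14}
$$

Our inputs are smooth and exponentially localized, and the equation is subcritical. The $H^2$ norm and the variance thus stay finite, which justifies these identities. We also use

$$
|\nabla_u\phi|^2=|\nabla|\phi||^2+|j|^2/\rho. \tag{15}
$$

Near a beam we take $u=\dot X+(\dot\ell/\ell)(x-X)$, which follows both its motion and its change of width. Let $\hat\phi(z)$ be the rescaled beam with the corresponding tilt and quadratic phase removed. Then $W=\hat\phi\,e^{i\ell\dot\ell|z|^2/2}$ up to a constant factor. By (15), the energy excess of $W$ is at most twice that of the normalized $\hat\phi$, plus $Ch^2\int|z|^2|W|^2$. It therefore suffices to prove the bounds in (7) for $\hat\phi$.

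We begin with one-dimensional collisions. Put $r=|Y|$, $p=r'$, and $V(v,r)=\int_0^rf(v,s)\,ds$. The energy $H=p^2/2+V$ satisfies $|H'|\le CH$, so it never vanishes. Hence there are finitely many collisions $t_k$, each at nonzero speed, and

$$
|X(t)|\ge c\min\Big(h^{-2},\ \min_k|t-t_k|/h\Big). \tag{16}
$$

Let $\phi$ solve the linear equation with the true potential $\Phi$ and input $\phi_0$. Since $\Phi$ is even, $\psi=\phi(x)-\phi(-x)$ holds exactly, even during collisions. Take the above $u$ on the whole line and define

$$
G=\ell^2\mathcal K+\frac1{2\ell}\iint|x-\tilde x|\rho\rho-e_0=E_0[\hat\phi]-e_0,
$$

$$
S^2=\int(x-X)^2\rho,\qquad Z^2=G+h^2S^2 .
$$

By (15), $\int j^2/\rho\le CG$. Because $g=\ell^{-3}$, the terms proportional to $\dot\ell$ cancel in (12) and (14), leaving

$$
\dot G=-\ell^2\int\Big[B+\frac{\ddot\ell}{\ell}(x-X)\Big]j,\qquad B=\partial_x\Phi-g\,\mathrm{sgn}*\rho+\ddot X .
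$$

Equation (13) gives $|\dot S|\le C(hS+\sqrt G)\le CZ$. As $\ddot\ell=O(h^2)$, we obtain $\dot Z\le C(hZ+\|B\phi\|)$.

To estimate $B$, write $F(x)=\mathrm{sgn}(x)e^{-\varepsilon\kappa|x|}$, so that $\ddot X=-gF(2X)$ and

$$
\frac Bg=(F-\mathrm{sgn})*\rho+\int[F(x+\tilde x)-F(2X)]\rho(\tilde x)\,d\tilde x-2F*\mathrm{Re}\big[\phi(x)\bar\phi(-x)\big].
$$

Let $m$ be the power of $\phi$ on the half-line that does not contain $X$. The first term is at most $C\varepsilon(|x-X|+S)$ in modulus. The bracket in the second term is at most $C\varepsilon(|x-X|+|\tilde x-X|)$ when $x$ and $\tilde x$ have the sign of $X$, and at most 2 otherwise. The interference term is at most $4\sqrt m$ by the Cauchy–Schwarz inequality. Thus $\|B\phi\|\le C(hZ+\sqrt m)$.

Assume for now that $Z\le h^{1/2}$. The center in (10) lies within $C(1+S)$ of $X$. So $m\le C(G/|X|+X^{-4})$ outside the set $\mathcal N$ of those $t$ for which $|X|\le2C(1+S)$. Therefore

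$$
\dot Z\le C(h+|X|^{-1/2})Z+C\min(1,X^{-2})+C\,\mathbf 1_{\mathcal N}. \tag{17}
$$

By (16), over $0\le t\le T/h$ the coefficient of $Z$ has a bounded integral, and the second term has integral $O(h)$.

Since $S\le h^{-1/2}$, the set $\mathcal N$ lies in the intervals $|t-t_k|\le1$. On each of them $S$ changes by $O(h^{1/2})$, so $\mathcal N$ occupies a length of at most $Ch[1+S(t_k-1)]\le C[h+Z(t_k-1)]$. By (11), $Z(0)\le Ch$. Gronwall's inequality now yields

$$
Z(t)\le Ch+C\sum_{t_k-1<t}Z(t_k-1).
$$

Induction over the finitely many collisions gives $Z\le Ch$. This improves the provisional assumption, so by continuity it holds throughout. Since $E_\mu\le E_0$, Eq. (11) completes the proof of Result 1 for $D=1$.

We can now compare ramps with general profiles. Launch the beams in parallel, with $r=r_0$ and $p=0$. Let $A_k$ be the maximal half-separation after the $k$th collision, with $A_0=r_0$. Subscripts 1 and 2 refer to the voltages $v_1$ and $v_2$, so that $V_i(r)=g_i(1-e^{-2\kappa_ir})/2\kappa_i$. Put $\alpha=g_1/g_2>1$.

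**Result 2.** *Let $D=1$. As long as the pair remains bound, solutions of (5) have the following properties.*

*(a) For every nondecreasing voltage, both $A_k$ and the distance between successive collisions are nondecreasing in $k$. The reverse holds for a nonincreasing voltage. In either case $V_2(A_k)\le V_1(r_0)$ and $V_1(A_k)\ge V_2(r_0)$ for all $k$.*

*(b) Every profile in the window satisfies the sharp bounds*

$$
V_2(A_{k+1})\le V_1(A_k),\qquad V_1(A_{k+1})\ge V_2(A_k). \tag{18}
$$

*The profile attaining the first gives $A_{k+1}\ge\alpha A_k$ and splits the pair after finitely many collisions. The profile attaining the second gives $A_{k+1}\le A_k/\alpha$ and produces any prescribed number of collisions before*

$$
T_*=\left[\frac{2r_0}{f_2(r_0)}\right]^{1/2}\frac{\sqrt\alpha+1}{\sqrt\alpha-1}. \tag{19}
$$

To prove (a), let $v$ be nondecreasing and let $\tau_*$ be a collision or a turning point. The functions $r_\pm(s)=r(\tau_*\pm s)$ have the same initial data at $s=0^+$. Because $f$ decreases in both arguments, their difference $\zeta=r_+-r_-$ obeys $d^2\zeta/ds^2\ge a(s)\zeta$ with some $a(s)\ge0$, until either function reaches zero. Integrating twice and iterating gives $\zeta\ge0$ and $d\zeta/ds\ge0$. Each inward or outward leg therefore lasts at least as long as the preceding one, and $A_{k+1}\ge A_k$. Moreover $H'=v'\partial_vV\le0$, so $V_2(A_k)\le H(0)\le V_1(r_0)$. The nonincreasing case is symmetric.

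To prove (b), note that $p^2/2$ at a collision equals the work of the force on either adjacent leg. It thus lies both in $[V_2(A_k),V_1(A_k)]$ and in $[V_2(A_{k+1}),V_1(A_{k+1})]$, which gives (18). Using $v_1$ on inward legs and $v_2$ on outward legs attains the first bound, and the opposite choice attains the second. Concavity and $\kappa_2>\kappa_1$ give $V_2(\alpha A)\le\alpha V_2(A)\le V_1(A)$, which yields both geometric rates. Under expansion, $V_1(A_k)$ eventually exceeds $V_2(\infty)$, so the solitons escape. Under compression, a leg of extent $A$ lasts at most $[2A/f_2(r_0)]^{1/2}$, and summing gives (19).

Any finite number of switches can be smoothed with an arbitrarily small change of the trajectory. Result 1 then transfers these conclusions to Eq. (1). Part (a) establishes at high power the trend seen in Ref. [6], for all monotonic profiles. It also shows that a whole ramp, of any length, changes $A_k$ no more than one optimally driven collision does. For example, the rising ramp of Ref. [6] spans $2.832\le v\le3.197$, for which $\alpha\approx2.06$. At high power the same window can double or halve the maximal separation at every collision.

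We turn to spiraling in bulk media, and first prove Result 1 for $D=2$. Now we apply (12)–(14) to the whole odd field $\psi$, so $\rho=|\psi|^2$. Choose $r_*$ with $|Y|\ge4r_*$, and let $B_\pm$ be the discs $|y\mp Y|<2r_*$. Take an odd field $u(y,\tau)$ and an even weight $\beta(y,\tau)$, both smooth, compactly supported, and independent of $\varepsilon$, such that

$$
u=Y'+(\ell'/\ell)(y-Y),\qquad \beta=\ell^2Y''\cdot(y-Y)\qquad\text{in }B_+ .
$$

Write $w=k_\mu(x/\ell)=\Lambda-K_0(\kappa|y|)$, where $\Lambda=|\ln\varepsilon|+O(1)$. Let $w_*$ be its value at $y=2Y$. With all integrals taken over $x$, define

$$
G=\ell^2\mathcal K+\tfrac12\iint w\rho\rho+\int\beta\rho-2e_0-w_*,
$$

$$
I=\int\min\big(|y-Y|^2,|y+Y|^2,4r_*^2\big)\rho,\qquad J=\int\frac{|j|^2}{\rho}+\int_{y\notin B_+\cup B_-}|\nabla_u\psi|^2 .
$$

The two-body law enters through the function $\Psi=w(y-\tilde y)+\beta(y)+\beta(\tilde y)-w_*$ on $B_+\times B_-$. It is smooth and independent of $\varepsilon$. By (5), it vanishes together with its gradient at $(Y,-Y)$. The flow of $u$ carries $\pm Y$ along, so both $\Psi$ and its derivative along that flow are

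$$
O(|y-Y|^2+|\tilde y+Y|^2). \tag{20}
$$

We first bound $G$ from below, assuming provisionally that $G\le\varepsilon$ and $I\le\varepsilon$. Take a smooth partition $\chi_+^2+\chi_-^2+\chi_0^2=1$, where $\chi_+(y)=\chi_-(-y)$ is supported in $B_+$ and equals 1 within distance $r_*$ of $Y$. The densities $\rho_\pm=\chi_\pm^2\rho$ and $\rho_0=\chi_0^2\rho$ carry powers $1-m$ and $2m$, with $m\le CI$. Since $\tfrac12\iint w\rho\rho\ge(1-m)^2(\Lambda-C)-C\sqrt{\mathcal K}$, we have $\mathcal K\le C$.

Let $\hat\phi$ be the rescaled, dephased beam $\chi_+\psi$, and put $\delta=E_\mu[\hat\phi]-(1-m)^2e_\mu$. By (8) and (15), $\delta\ge\tfrac12\ell^2\int\chi_+^2|j|^2/\rho$, and the normalized beam has energy excess at most $4\delta$. The partition costs at most $C\varepsilon^2I$ in kinetic energy. It splits $G$ into the term $\tfrac12\ell^2\|\nabla_u(\chi_0\psi)\|^2$ and three other parts.

(i) The self-energies give $2E_\mu[\hat\phi]-2e_0\ge2\delta-C(I+\eta)$, by (11).

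(ii) The mutual energy gives $\iint w\rho_+\rho_-+\int\beta\rho-w_*\ge-CI-(2m-m^2)\Lambda$, by (20).

(iii) The potential terms containing $\rho_0$ give at least $(4m-2m^2)\Lambda-\int\rho_0\,(K_0*\rho)$.

In (iii), $K_0*\rho\le C$ on the support of $\rho_0$. Indeed, light within $r_*/2$ of $\pm Y$ contributes a bounded amount. The rest has power at most $CI$, and since $K_0\le\Lambda+w^-$ it contributes at most $C\Lambda I+C\sqrt{\mathcal K}\le C$. The terms with $\Lambda$ in (ii) and (iii) have a nonnegative sum. Hence, for a large fixed $C_1$,

$$
Z:=G+C_1(I+\eta)\ge c(\delta+I+J+\eta). \tag{21}
$$

Next we differentiate. Let $\mathcal D=\partial_\tau+u\cdot\nabla_y$, and take derivatives of $u$, $\beta$, and $w$ with respect to $y$. Because $\ell^2g=1$, the terms with $\nabla\Phi$ cancel, and

$$
\begin{aligned}
G'={}&\int(\nabla\beta-\ell^2\mathcal Du)\cdot j+\ell^2\int\Big(\frac{\ell'}{\ell}\delta_{ab}-\partial_au_b\Big)\mathrm{Re}\big[(\nabla_u\psi)_a\overline{(\nabla_u\psi)_b}\big]\\
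&+\frac{\varepsilon^2\ell^2}{4}\int\rho\,\Delta\,\mathrm{div}\,u+\Big[\tfrac12\iint\mathcal W\rho\rho+\int\rho\,\mathcal D\beta-w_*'\Big],
\end{aligned}
$$

where $\mathcal W=\partial_\tau w+[u(y)-u(\tilde y)]\cdot\nabla w$. In $B_+$ the coefficient of $j$ is $-\ell\ell''(y-Y)$, and the next two integrands vanish in both discs. The first three terms are therefore at most $C(I+J)$. Equation (13) likewise gives $I'\le C(I+J)$.

The kernel $\mathcal W$ is bounded, so light outside the discs contributes $O(I)$ to the last bracket. Pairs of points in different discs combine with $\mathcal D\beta$ and $w_*'$ into the flow derivative of $\Psi$, up to $O(I)$. By (20) they also contribute $O(I)$. Within one disc, $\mathcal W=-(\mu'/\mu)\,\omega(\kappa|y-\tilde y|)$. Using $|z-\tilde z|\le2\max(|z-z_0|,|\tilde z-z_0|)$ and then (9) for the normalized beam, we bound this part by

$$
Cm+C\int\omega(2\mu|z-z_0|)|\hat\phi|^2dz\le C(m+\delta)+C\int_1^\infty\frac{\omega(2\mu R)}{R^5}dR\le C(I+\delta+\eta).
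$$

Together with (21), these estimates give $Z'\le CZ$.

At the input, $I\le C\varepsilon^2$. By (9), each soliton can be truncated to its disc and renormalized with an $H^1$ error below any power of $\varepsilon$. Then (20) gives $G(0)=2(e_\varepsilon-e_0)+O(\varepsilon^2)\le C\varepsilon^2$. Gronwall's inequality yields $Z\le C\eta$, which also justifies the provisional assumption by continuity. Thus $\delta,I,m\le C\eta$, and Result 1 follows with $\phi=\chi_+\psi/\sqrt{1-m}$.

For spiraling pairs Eq. (5) conserves the angular momentum $L$. The radius $r$ and rotation angle $\theta$ obey

$$
r''=L^2/r^3-f(v,r),\qquad \theta'=L/r^2. \tag{22}
$$

Circular orbits satisfy $r^3f=L^2$. Here $r^3f\propto s^3K_1(s)$ with $s=2\kappa r$, and the $s$ derivative of this function is $s^2(2K_1-sK_0)$. Since $K_0$ is log-convex, $sK_0/K_1$ is increasing, so there is a single maximum, at some $s_*$. We launch a steadily spiraling pair, as in Ref. [6], on the stable branch $2r_0<s_*$. The radius $r_c(v)$ of this branch increases with $v$.

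**Result 3.** *Let $D=2$ and let the window be sufficiently narrow. Every monotonic profile keeps $|r-r_0|+|p|\le C(v_2-v_1)$. A linear ramp of small slope $\nu$ gives $r=r_c(v)+O(\nu)$ and $\theta'=L/r_c^2(v)+O(\nu)$. The constants do not depend on the profile or its length.*

Let $V$ now include the centrifugal term, so that $\partial_rV=f-L^2/r^3$. Near the orbit, $\mathcal H=p^2/2+V(v,r)-V(v,r_c)$ is comparable to $p^2+(r-r_c)^2$, and $|\mathcal H'|\le C|v'|\sqrt{\mathcal H}$. Integration proves the first claim. For the second, replace $p$ in $\mathcal H$ by $p-\nu\,dr_c/dv$. The terms linear in $r-r_c$ then cancel, giving $|\mathcal H'|\le C|\nu|\mathcal H+C\nu^2\sqrt{\mathcal H}$. Since $\mathcal H(0)=O(\nu^2)$ and the length is at most $(v_2-v_1)/|\nu|$, we get $\mathcal H=O(\nu^2)$.

A slowly rising ramp thus widens the pair and slows its rotation, as observed in Ref. [6], but the change of radius is limited by the window. We finally find everything that general profiles can do, in both geometries.

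For $D=2$, let $r_b$ be the larger root of $r^3f_1=L^2$, the radius of the unstable circular orbit at voltage $v_1$. Let $r_a<r_b$ be the unique radius with $\int_{r_a}^{r_b}(f_1-L^2/r^3)\,dr=0$. Since $r_0^3f_1(r_0)>L^2$, we have $r_a<r_0<r_b$. For $D=1$ put $L=0$, $r_a=0$, and $r_b=\infty$. Normalize $V(v,r_a)=0$, set $E_*=V_1(r_b)$, and define

$$
\begin{gathered}
\Gamma=\{(r,p):\ r\ge r_a,\ \ p_-(r)\le p\le p_+(r)\},\\
p_+=\sqrt{2[E_*-V_2(r)]},\qquad p_-=\mathrm{sgn}(r-r_b)\sqrt{2[E_*-V_1(r)]}.
\end{gathered} \tag{23}
$$

The roots are real because $V_2<V_1\le E_*$ for $r>r_a$.

**Result 4.** *Consider Eq. (5) with the parallel input for $D=1$ or the steadily spiraling input for $D=2$. No profile in the window takes $(r,p)$ out of $\Gamma$. Conversely, for every compact part of $\Gamma$ and every tolerance there is a length $T_0$ with the following property. For each $T\ge T_0$, each point of that part, and each orientation $\theta$ if $D=2$, some smooth profile in the window produces this output at $\tau=T$ within the tolerance. By Result 1, the same profile does so for the solitons of Eq. (1) at all sufficiently high powers.*

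For the first claim, use $f_2\le f\le f_1$. The margins $s_-=p-p_-(r)$ and $s_+=p_+(r)-p$ satisfy $s_\pm'\ge-(dp_\pm/dr)s_\pm$. The functions $p_\pm$ are smooth for $r>r_a$, including at the nondegenerate maximum $r_b$. Both margins therefore stay positive there. For $D=1$, $p_\pm$ are smooth up to $r=0$ and $p_+(0)=-p_-(0)$, so collisions preserve $\Gamma$.

For $D=2$ it remains to exclude arrival at $r_a$. Put $H_i=p^2/2+V_i$, so that

$$
H_1'=p\,(f_1-f). \tag{24}
$$

A first arrival at $r_a$ would have $p=0$ and $H_1=E_*$. Since $p'>0$ near $r_a$, just before it we would have $p<0$ and $H_1<E_*$. But then $H_1$ is nonincreasing by (24), a contradiction.

For the converse, consider the region $\Gamma_0=\{H_1<E_*,\ r<r_b\}$ with its equilibrium point removed. It contains the input. At voltage $v_1$ each level of $H_1$ in $\Gamma_0$ is a single periodic orbit. By (24), a short interval at voltage $v_2$ crosses all nearby levels upward where $p>0$ and downward where $p<0$. Nearby levels are thus mutually accessible. As the levels form an interval, any two points of $\Gamma_0$ can be joined with finitely many switches.

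An interior point of $\Gamma$ outside the closure of $\Gamma_0$ has $p>0$ and $H_2<E_*<H_1$. Follow it backward at voltage $v_1$. Then $r$ decreases to $r_a$, where $H_2=H_1>E_*$. This path therefore crosses every level $H_2=E$ with $E$ slightly below $E_*$. Over the range of $r$ concerned, such a level is a single outgoing orbit at voltage $v_2$. It starts in $\Gamma_0$: at a collision for $D=1$, and at a turning point just above $r_a$ for $D=2$. So the point is accessible, and the accessible points are dense in $\Gamma$.

To fix the length and the orientation, we insert a waiting stage at the start. For $D=1$, a constant voltage returns the pair to $(r_0,0)$ after a period $P(v)$ that is continuous and strictly increasing. The intervals $[NP(v_1),NP(v_2)]$, $N=1,2,\dots$, cover all large waiting lengths.

For $D=2$, the pair can wait at $v_0$ for any length. A constant voltage slightly above $v_0$ produces an excursion into $r>r_0$ that returns to $(r_0,0)$ after a bounded distance. During it the angle lags behind steady rotation by $\int L(r_0^{-2}-r^{-2})\,d\tau$. This lag is nonzero, continuous in $v$, and tends to zero as $v\to v_0$. A fixed, sufficiently large number of excursions thus gives any lag modulo $2\pi$, within any sufficiently long waiting stage.

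Finally, smoothing the switches perturbs the output arbitrarily little. Finitely many accessible points approximate the whole compact part of $\Gamma$, so $T_0$ can be chosen uniformly. This proves Result 4.

In summary, we have derived the motion of high-power soliton pairs under a varying voltage from the wave equation, with error bounds, and determined the attainable outputs. A single voltage, in an arbitrarily narrow window, sets the separation, radial slope, and orientation independently within $\Gamma$. For spiraling pairs the sharp lower limit of the radius is $r_a$. For colliding pairs the sharp upper limit of the final escape slope is $p_+(\infty)=(g_1/\kappa_1-g_2/\kappa_2)^{1/2}$. These statements concern the lossless paraxial model (1), with the profile fixed on the orbital scale before $\varepsilon\to0$. We have not determined how small $\varepsilon$ must be, and we make no quantitative claim for the closely spaced beams simulated in Ref. [6].

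---

[1] G. I. Stegeman and M. Segev, Science **286**, 1518 (1999).

[2] M. Peccianti, K. A. Brzdąkiewicz, and G. Assanto, Opt. Lett. **27**, 1460 (2002).

[3] P. D. Rasmussen, O. Bang, and W. Królikowski, Phys. Rev. E **72**, 066611 (2005).

[4] C. Rotschild, B. Alfassi, O. Cohen, and M. Segev, Nature Phys. **2**, 769 (2006).

[5] W. Hu *et al.*, Appl. Phys. Lett. **89**, 071111 (2006).

[6] F. Ye, Y. V. Kartashov, and L. Torner, "Enhanced soliton interactions by inhomogeneous nonlocality and nonlinearity," arXiv:0709.1697.

[7] F. A. Sala *et al.*, arXiv:1707.03777; G. Assanto, P. Panayotaros, and N. F. Smyth, "Mechanical analogies for nonlinear light beams in nonlocal nematic liquid crystals," J. Nonlinear Opt. Phys. Mater. **27** (2018).

[8] Y. Li, Q. Kong, X. Yang, and X. Chen, arXiv:2609.06600.

[9] J. Fröhlich, T.-P. Tsai, and H.-T. Yau, Commun. Math. Phys. **225**, 223 (2002).

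[10] W. K. Abou Salem, J. Fröhlich, and I. M. Sigal, arXiv:0804.1608.

[11] J. Krieger, Y. Martel, and P. Raphaël, arXiv:0811.3637.

[12] Y. Wu, arXiv:2607.01806.

[13] W. K. Abou Salem, arXiv:0710.0660.

[14] J. C. Bronski and R. L. Jerrard, Math. Res. Lett. **7**, 329 (2000); Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000).

[15] V. I. Talanov, JETP Lett. **11**, 199 (1970).

[16] B. Piccoli and J. Kulkarni, IEEE Control Syst. Mag. **25**(4), 48 (2005).

[17] P. Panayotaros and T. R. Marchant, Physica D **268**, 106 (2014).
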